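\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exs}[thm]{\it Examples}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ini}{\mathrm{in}}

\title{A short proof of the Complete Intersection criterion for the associated graded ring of a semigroup ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(R,\mathfrak m)$ be a numerical semigroup ring. D'Anna,
Micale and Sammartano proved that $\gr_{\mathfrak m}(R)$ is Complete
Intersection if and only if it is Cohen-Macaulay and the Ap\'ery set of
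the semigroup is $\gamma$-rectangular. They also showed that
Cohen-Macaulayness can be replaced here by Buchsbaumness, by
Gorensteinness, or by the equality of the reduction number and the index
of nilpotency. We give a short and self-contained proof of all these
equivalences. It rests on the fact that a pure power occurring in a
bihomogeneous relation is always its leading monomial.
\end{abstract}

\section*{Introduction}

Good properties of a local ring $(R,\mathfrak m)$ are often lost on
passing to the associated graded ring $G=\gr_{\mathfrak m}(R)$. When $R$
is the ring of a numerical semigroup $S$, one can hope to decide from the
arithmetic of $S$ which of them survive. Criteria of this kind are known
for $G$ to be Cohen-Macaulay (see \cite{Ga}, \cite{BF}), Gorenstein (see
\cite{Br}) and Buchsbaum (see \cite{DMS1}).

The Complete Intersection case was settled by D'Anna, Micale and
Sammartano \cite[Theorem 3.6]{DMS2}, through the notion of
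$\gamma$-rectangular Ap\'ery set. Their theorem has since been applied in
\cite{DMS3} and \cite{DJS}. Its Artinian part is presented again in
\cite[Section 4]{Gu}, on the basis of the lemmas of \cite{DMS2}, and we
know of no independent proof. The original argument has three stages. The
first is a series of lemmas on maximal representations, involving two
families of integers $\beta_i$ and $\gamma_i$. The second describes the
monomials and binomials defining an Artinian quotient $\overline G$ of
$G$, and compares lengths. The third quotes \cite[Theorem 3.14]{Br} and
\cite[Proposition 5.5, Corollary 5.6]{DMS1} for the remaining
equivalences.

In this paper we replace the first two stages by one observation. The
ideal of $\overline G$ is homogeneous both for the degree and for the
value in $S$, and in a reverse lexicographic order a pure power is the
largest monomial of its bidegree. As a consequence, the Complete
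Intersection property of $\overline G$ and the $\gamma$-rectangularity of
the Ap\'ery set both say that the initial ideal is generated by pure
powers. We need no integers $\beta_i$, no description of the generators
and no length formula. The third stage is replaced by one short lemma,
proved in full, so that only textbook commutative algebra is quoted.

Several ingredients have precedents. Our standard monomials correspond to
the lexicographically largest maximal representations of
\cite[Lemma 2.6]{DMS2}, whose proof contains the numerical remark behind
our Lemma \ref{power}. Generators are matched with pure powers in
\cite[Lemma 3.4]{DMS2}. When $G$ is defined by quadrics, Herzog and
Stamate used the reverse lexicographic order to obtain squares as leading
monomials, and hence a Gr\"obner basis in the Complete Intersection case
(see the proofs of \cite[Theorem 1.9, Proposition 1.12]{HS}). Ap\'ery
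sets are computed by means of Gr\"obner bases in \cite{MOT}. What we add
is the use of these ideas, in arbitrary degree, to obtain both directions
of the criterion directly.\\

The paper is organized as follows. Section 1 sets up the notation and
the passage from $G$ to $\overline G$. In Section 2 we show that
$\overline G$ is Complete Intersection exactly when the Ap\'ery set is
$\gamma$-rectangular (cf. Proposition \ref{artin}). In Section 3 we treat
the reduction number and the Buchsbaum property (cf. Lemma \ref{notCM})
and deduce the main theorem (cf. Theorem \ref{main}).

\section{Preliminaries}

Let $S$ be a numerical semigroup with minimal generators
$m=g_1<g_2<\dots<g_\nu$. We assume $\nu\geq2$, since for $S=\mathbb N$ all
the conditions of the main theorem hold trivially. A \emph{representation}
of $z\in S$ is an expression $z=\sum\lambda_ig_i$ with
$\lambda_i\in\mathbb N$. The largest possible value of $\sum\lambda_i$ is
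the \emph{order} $\ord(z)$, and the representations attaining it are
\emph{maximal}. Clearly $\ord(y+z)\geq\ord(y)+\ord(z)$. The
\emph{Ap\'ery set} is $\ap(S)=S\setminus(m+S)$. It has $m$ elements, it
contains $g_2,\dots,g_\nu$, and no representation of one of its elements
involves $g_1$. Each element of $S$ is uniquely of the form $\omega+km$
with $\omega\in\ap(S)$ and $k\in\mathbb N$.

Let $\Bbbk$ be any field, let $R=\Bbbk[[t^S]]$ with maximal ideal
$\mathfrak m$, and let $G=\gr_{\mathfrak m}(R)$. (Using the localization
of $\Bbbk[t^S]$ at its monomial maximal ideal changes nothing below.) The
ideal $\mathfrak m^h$ consists of the series whose exponents all have
order at least $h$. The \emph{reduction number} and the \emph{index of
nilpotency} are
\[
r=\min\{h \mid \mathfrak m^{h+1}=t^m\mathfrak m^h\},\qquad
s=\min\{h \mid \mathfrak m^{h+1}\subseteq (t^m)\}.
\]
Thus $s\leq r$, and $s$ is the largest order of an element of $\ap(S)$.

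The initial forms $u_z$ of the powers $t^z$, for $z\in S$, are a
$\Bbbk$-basis of $G$, and
\begin{equation}\label{prod}
u_{z_1}\cdots u_{z_n}=
\begin{cases}
u_{z_1+\dots+z_n} & \text{if } \ord(\sum z_j)=\sum\ord(z_j),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Set $u=u_m$. For $i\geq2$ we have $\ord(mg_i)\geq g_i>m$, so
$u_{g_i}^m=0$. Hence $u$ is a homogeneous parameter of the
one-dimensional ring $G$, and $G$ is Cohen-Macaulay if and only if $u$ is
a non-zerodivisor (cf. \cite{Ga}). Recall that $G$ is \emph{Buchsbaum}
when its homogeneous maximal ideal $\mathcal M$ annihilates
$H^0_{\mathcal M}(G)=\bigcup_k(0:_Gu^k)$ (cf. \cite{SV}). We will use the
standard implications
\begin{center}
Complete Intersection $\Rightarrow$ Gorenstein $\Rightarrow$
Cohen-Macaulay $\Rightarrow$ Buchsbaum.
\end{center}

By (\ref{prod}), the $u_z$ with $z\in m+S$ span an ideal of $G$. Let
$\overline G$ be the quotient of $G$ by this ideal; it has the basis
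$\{u_\omega\mid\omega\in\ap(S)\}$. Sending $x_i$ to $u_{g_i}$, we get
presentations
\[
G=\Bbbk[x_1,\dots,x_\nu]/I^*,\qquad
\overline G=\Bbbk[x_2,\dots,x_\nu]/J .
\]
Both ideals have height $\nu-1$. So, with $\mu$ denoting the minimal
number of generators, $G$ is \emph{Complete Intersection} when
$\mu(I^*)=\nu-1$, and $\overline G$ is when $\mu(J)=\nu-1$. The following
facts are well known.

\begin{lem}\label{CM}
The ring $G$ is Cohen-Macaulay if and only if
$\ord(\omega+km)=\ord(\omega)+k$ for all $\omega\in\ap(S)$ and
$k\in\mathbb N$. In this case $r=s$ and $\mu(I^*)=\mu(J)$.
\end{lem}

\begin{proof}
By (\ref{prod}), multiplication by $u$ is injective if and only if
$\ord(z+m)=\ord(z)+1$ for all $z\in S$, which is the stated condition.
Assume that it holds. An element of order greater than $s$ is not in
$\ap(S)$, so it equals $z+m$ with $\ord(z)\geq s$. Hence
$\mathfrak m^{s+1}=t^m\mathfrak m^s$ and $r=s$. Moreover $u_{z+m}=uu_z$
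for all $z\in S$, so $\overline G=G/uG$. As $x_1$ is regular modulo $I^*$,
we get $J\cong I^*/(I^*\cap(x_1))=I^*/x_1I^*$, and therefore
$\mu(J)=\mu(I^*)$.
\end{proof}

Given a monomial order, let $\ini(J)$ be the ideal generated by the
leading monomials of the nonzero elements of $J$. The monomials outside
$\ini(J)$ are called \emph{standard}; divisors of a standard monomial are
standard. We need three basic facts (see \cite[Chapters 2 and 5]{CLO}).
\begin{enumerate}
\item[(G1)] The standard monomials give a $\Bbbk$-basis of the quotient
by $J$.
\item[(G2)] Elements of $J$ whose leading monomials generate $\ini(J)$
generate $J$.
\item[(G3)] If $J$ is generated by polynomials with pairwise coprime
leading monomials, then these monomials generate $\ini(J)$.
\end{enumerate}

\section{Standard Monomials and $\gamma$-rectangular Ap\'ery Sets}

We begin with the notion introduced in \cite{DMS2}.

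\begin{defin}
For $i=2,\dots,\nu$, let $\gamma_i$ be the largest $h\in\mathbb N$ such
that $hg_i$ belongs to $\ap(S)$, has order $h$, and has only one maximal
representation. The Ap\'ery set is \emph{$\gamma$-rectangular} if
\[
\ap(S)=\Big\{\sum_{i=2}^\nu\lambda_ig_i \ \Big|\
0\leq\lambda_i\leq\gamma_i\Big\}.
\]
\end{defin}

From now on, monomials are in the variables $x_2,\dots,x_\nu$. The
\emph{value} of $x^\lambda=x_2^{\lambda_2}\cdots x_\nu^{\lambda_\nu}$ is
$\sum\lambda_ig_i$, and its \emph{bidegree} is the pair formed by its
degree and its value. If we set
\[
p=x_2^{\gamma_2}\cdots x_\nu^{\gamma_\nu},
\]
then $\ap(S)$ is $\gamma$-rectangular precisely when it is the set of
values of the divisors of $p$.

By (\ref{prod}), the image of $x^\lambda$ in $\overline G$ is $u_\omega$
if $\sum\lambda_ig_i$ is a maximal representation of some
$\omega\in\ap(S)$, and it is $0$ otherwise. In particular, giving
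$u_\omega$ the bidegree $(\ord(\omega),\omega)$, we see that $J$ is
bihomogeneous.

We use the degree reverse lexicographic order with $x_2<\dots<x_\nu$. For
two monomials of the same degree, this means that $x^\lambda<x^\eta$ when
$\lambda_j>\eta_j$ at the first index $j$ where $\lambda$ and $\eta$
differ.

\begin{lem}\label{power}
A pure power $x_i^h$ is the largest monomial of its bidegree.
\end{lem}

\begin{proof}
Let $x^\lambda\neq x_i^h$ have the same bidegree as $x_i^h$. Then
$\sum_j\lambda_j(g_j-g_i)=0$, and $\lambda_j>0$ for some $j\neq i$. Since
$g_j-g_i>0$ for $j>i$, the first index $j$ with $\lambda_j>0$ is smaller
than $i$. Hence $x^\lambda<x_i^h$.
\end{proof}

\begin{lem}\label{standard}
Taking values is a bijection from the standard monomials onto $\ap(S)$,
and the standard monomial of value $\omega$ has degree $\ord(\omega)$.
Moreover, $x_i^h$ is standard if and only if $h\leq\gamma_i$. In
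particular, every standard monomial divides $p$.
\end{lem}

\begin{proof}
Each monomial is sent to $0$ or to some $u_\omega$, so the first sentence
follows from (G1). The monomials sent to $u_\omega$ correspond to the
maximal representations of $\omega$. The difference of any two of them
lies in $J$, so the standard one is the smallest. By Lemma \ref{power},
$x_i^h$ is therefore standard if and only if $hg_i$ belongs to $\ap(S)$,
has order $h$, and has no other maximal representation. Thus
$x_i^{\gamma_i}$ is the highest standard power of $x_i$. The remaining
claims hold because divisors of standard monomials are standard.
\end{proof}

\begin{prop}\label{artin}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\overline G$ is Complete Intersection;
\item[(b)] $\ini(J)=(x_2^{\gamma_2+1},\dots,x_\nu^{\gamma_\nu+1})$, that
is, the standard monomials are exactly the divisors of $p$;
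\item[(c)] $\ap(S)$ is $\gamma$-rectangular.
\end{enumerate}
\end{prop}

\begin{proof}
(a) $\Rightarrow$ (b) Choose $\nu-1$ bihomogeneous generators of $J$, and
fix $i\geq2$. As $x_i^m\in J$, setting the other variables equal to zero
shows that some generator contains a power $x_i^{d_i}$, with $d_i\geq1$.
By Lemma \ref{power}, this power is its leading monomial. So distinct
indices $i$ give distinct generators, and the $\nu-1$ indices account for
all of them. By (G3), $\ini(J)=(x_2^{d_2},\dots,x_\nu^{d_\nu})$, and
$d_i=\gamma_i+1$ by Lemma \ref{standard}.

(b) $\Rightarrow$ (a) By (G2), $J$ is generated by $\nu-1$ elements.

(b) $\Rightarrow$ (c) By Lemma \ref{standard}, $\ap(S)$ is the set of
values of the divisors of $p$.

(c) $\Rightarrow$ (b) The value of $p$ lies in $\ap(S)$, so it is the
value of a standard monomial. This monomial divides $p$ and has the same
value as $p$, hence it equals $p$. Thus all the divisors of $p$ are
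standard, and by Lemma \ref{standard} no other monomial is.
\end{proof}

\section{The Main Theorem}

It remains to compare the Cohen-Macaulay property with the Buchsbaum
property and with the equality $r=s$. The statement of the next lemma is
contained in \cite[Theorem 3.14]{Br} and \cite[Proposition 5.5]{DMS1}, and
the idea of testing these properties on the maximal elements of the
Ap\'ery set is also found in \cite{DMS1}. We prove both halves from a
single inequality.

\begin{lem}\label{notCM}
Assume that $\ap(S)$ is $\gamma$-rectangular and that $G$ is not
Cohen-Macaulay. Then $r\neq s$ and $G$ is not Buchsbaum.
\end{lem}

\begin{proof}
Let $w$ be the value of $p$, and let $\omega\in\ap(S)$. By Proposition
\ref{artin}, $p$ is standard and is the product of the standard monomial
of value $\omega$ and another standard monomial. By Lemma \ref{standard},
\begin{equation}\label{dual}
w-\omega\in\ap(S)\quad\text{and}\quad
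\ord(\omega)+\ord(w-\omega)=\ord(w).
\end{equation}
In particular $\ord(w)=s$. By Lemma \ref{CM}, there are $\omega\in\ap(S)$
and $k\geq1$ with $\ord(\omega+km)>\ord(\omega)+k$. Adding $w-\omega$ and
using (\ref{dual}), we obtain
\begin{equation}\label{jump}
\ord(w+km)\geq s+k+1 .
\end{equation}

If $r=s$, then (\ref{jump}) gives
$t^{w+km}\in\mathfrak m^{s+k+1}=t^{(k+1)m}\mathfrak m^s$. Hence
$w-m\in S$, which is impossible because $w\in\ap(S)$.

Next, $w$ is a nonzero element of $\ap(S)$, so $w+km$ is not a multiple of
$m$. A maximal representation of $w+km$ thus involves some $g_i$ with
$i\geq2$. Put $z=w-g_i$. By (\ref{dual}) we have $z\in S$ and
$\ord(z)=s-1$, while removing one $g_i$ from that representation gives
$\ord(z+km)\geq s+k$. By (\ref{prod}),
\[
u^ku_z=0\qquad\text{and}\qquad u_{g_i}u_z=u_w\neq0 .
\]
So $\mathcal M$ does not annihilate $H^0_{\mathcal M}(G)$, and $G$ is not
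Buchsbaum.
\end{proof}

\begin{thm}[\cite{DMS2}, Theorem 3.6]\label{main}
For $G=\gr_{\mathfrak m}(R)$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ is Complete Intersection;
\item[(ii)] $\ap(S)$ is $\gamma$-rectangular and $G$ is Cohen-Macaulay;
\item[(iii)] $\ap(S)$ is $\gamma$-rectangular and $r=s$;
\item[(iv)] $\ap(S)$ is $\gamma$-rectangular and $G$ is Buchsbaum;
\item[(v)] $\ap(S)$ is $\gamma$-rectangular and $G$ is Gorenstein.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Leftrightarrow$ (ii) Under either condition $G$ is Cohen-Macaulay,
so $\mu(I^*)=\mu(J)$ by Lemma \ref{CM}. Now apply Proposition \ref{artin}.

(ii) $\Leftrightarrow$ (iii) and (ii) $\Leftrightarrow$ (iv) If $G$ is
Cohen-Macaulay, then it is Buchsbaum, and $r=s$ by Lemma \ref{CM}. Both
converses are given by Lemma \ref{notCM}.

(ii) $\Leftrightarrow$ (v) If (ii) holds, then $G$ is Complete
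Intersection, hence Gorenstein. Conversely, Gorenstein rings are
Cohen-Macaulay.
\end{proof}

\begin{rem}
The multiplicity test of \cite[Theorem 2.22]{DMS2} comes for free. There
are $m$ standard monomials, and all of them are among the
$\prod(\gamma_i+1)$ divisors of $p$. By Proposition \ref{artin}, $\ap(S)$
is $\gamma$-rectangular if and only if $m=\prod_{i=2}^\nu(\gamma_i+1)$.
\end{rem}

We close by following the proof on two semigroups taken from \cite{DMS2}.

\begin{exs}
(1) Let $S=\langle8,10,11,12\rangle$, so that
\[
\ap(S)=\{0,10,11,12,21,22,23,33\}.
\]
The standard monomials are the eight divisors of $p=x_2x_3x_4$. For
instance, $22$ has the two maximal representations given by
$x_2x_4<x_3^2$, and the pure power is the one that is not standard. The
ideal $J=(x_2^2,\ x_3^2-x_2x_4,\ x_4^2)$ is not monomial, but
$\ini(J)=(x_2^2,x_3^2,x_4^2)$.

(2) Let $S=\langle6,7,15\rangle$. Here $\ap(S)=\{0,7,14,15,22,29\}$ is
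$\gamma$-rectangular, with $p=x_2^2x_3$, $w=29$ and $s=3$. Since
$w+m=5\cdot7$, inequality (\ref{jump}) holds with $k=1$. The proof of
Lemma \ref{notCM} leads to $z=22$, and indeed $uu_{22}=0$ while
$u_7u_{22}=u_{29}$. Thus $\overline G$ is Complete Intersection, but $G$
is not even Buchsbaum.
\end{exs}

\end{document}
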